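\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\bf E}}
\def\R{{\bf R}}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\title[The deficit in the logarithmic Sobolev inequality]
{A short proof of the HWI bound on the deficit in the logarithmic
Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimensional HWI inequality of Bobkov, Gozlan, Roberto and Samson is
deduced from the Gaussian logarithmic Sobolev inequality by one dilation
and one rotation.
\end{abstract}
\maketitle

% -----------------------------  section 1 ---------------------------

\section{Introduction}

Throughout, $Z$ is a standard normal random vector in $\R^n$, with
distribution $\gamma$ and density
$$
\varphi(x) = (2\pi)^{-n/2}\,e^{-|x|^2/2}.
$$
If a random vector $X$ has a smooth density $p = f\varphi$, its relative
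entropy, relative Fisher information and Fisher information are
$$
D(X|Z) = \int f\log f\,d\gamma, \qquad
I(X|Z) = \int \frac{|\nabla f|^2}{f}\,d\gamma, \qquad
I(X) = \int \frac{|\nabla p|^2}{p}\,dx.
$$
(Smooth may be taken to mean $C^1$. The density is allowed to vanish, and
the integrals are then restricted to the set $p>0$.) For every such $X$,
the logarithmic Sobolev inequality of L. Gross [G] asserts that
\be\label{LSI}
D(X|Z) \leq \frac{1}{2}\,I(X|Z),
\en
and the transport inequality of M. Talagrand [T] asserts that
\be\label{T2}
W_2^2(X,Z) \leq 2\,D(X|Z).
\en
Here $W_2^2(X,Z)$ is the infimum of $\int |x-z|^2\,d\pi(x,z)$ over all
couplings $\pi$ of the distributions of $X$ and $Z$.

This note concerns the main theorem of S. G. Bobkov, N. Gozlan, C. Roberto
and P.-M. Samson [B-G-R-S, Theorem 1.1] on the deficit
$$
\delta(X) = \frac{1}{2}\,I(X|Z) - D(X|Z).
$$
It is stated in terms of the convex function
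$\Delta(t) = t - \log(1+t)$, $t>-1$.

\vskip5mm
{\bf Theorem 1.1} ([B-G-R-S]). {\it Let $X$ have a smooth density on $\R^n$,
and let $I(X|Z) < \infty$. Then
\be\label{first}
2\delta(X) \, \geq \, n\Delta\Big(\frac{I(X)}{n} - 1\Big)
\en
and
\be\label{second}
2\delta(X) \, \geq \, \big(\sqrt{I(X|Z)} - W_2(X,Z)\big)^2 +
n\Delta\bigg(\frac{W_2(X,Z)}{\sqrt{I(X|Z)}}\,
\Big(\frac{I(X)}{n} - 1\Big)\bigg).
\en
}

\vskip3mm
When $X$ is standard normal, $I(X) = n$ and the last term is read as zero.

The bound \eqref{first} is a form of an inequality of A. J. Stam [St], and
it is well known to follow from \eqref{LSI} by a dilation, cf. [C], [B-L],
[B-G-R-S]. The substance of the theorem is \eqref{second}, which sharpens the
Gaussian HWI inequality of F. Otto and C. Villani [O-V]. The only proof of
it that we know is the original one. It follows the heat flow, writes the
increment of entropy as an integral by de Bruijn's identity, estimates the
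integrand by the Blachman-Stam convolution inequality for Fisher information,
and adds an entropy bound of Y. Wu [Wu]. The inequalities
\eqref{LSI}-\eqref{T2} and E. Carlen's description of the extremals in
\eqref{LSI} are then used to select the time. A dimensional HWI inequality
of a different form, valid for more general measures, was later obtained by
F. Bolley, I. Gentil and A. Guillin [B-G-G] through mass transport.

Our aim is to show that \eqref{second} is also a self-improvement of the
logarithmic Sobolev inequality. We rotate the pair formed by $X$ and an
independent normal vector, and apply \eqref{first} to one of the new
coordinates conditionally on the other. Thus de Bruijn's identity, the
convolution inequality, the integration in time and the theorem on extremals
all drop out, and no transport map takes their place. Of the original
argument we keep Wu's bound, which is a single application of Jensen's
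inequality, and the final choice of the parameter. The only results quoted
without proof are \eqref{LSI} and \eqref{T2}, both already used in the
original proof. The second of them serves only to ensure that
$W_2^2(X,Z) \leq I(X|Z)$.

\vskip3mm
{\bf Remark.} The devices used below have a history. Proving HWI by
splitting the entropy into that of a smoothed vector and a remainder is due
to Bobkov, Gentil and Ledoux [B-G-L] and to Wu [Wu]; see [C-F] for a recent
account. Rotations of independent pairs are classical in this subject,
cf. [C]. To apply \eqref{first} to our conditional laws is to use a form of
the heat kernel inequality of D. Bakry and M. Ledoux [B-L]. Logarithmic
Sobolev inequalities are likewise applied to posterior laws in [A-L-P-C], to
recover Efroimovich's inequality. The same conditional laws and their
deficits are studied by R. Eldan, J. Lehec and Y. Shenfeld [E-L-S] by means
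of the F\"ollmer process. What we add is the observation that this one
conditioning step produces the exact correction term in \eqref{second}.

\vskip3mm
The argument uses very little about the particular form of \eqref{first}.
Starting instead from A. Dembo's matrix version of it ([D], see also
[E-L-S]), one gets a stronger bound with no more work. Denote by
$$
J(X) = \int \frac{\nabla p \otimes \nabla p}{p}\,dx
$$
the Fisher information matrix, whose trace is $I(X)$.

\vskip5mm
{\bf Theorem 1.2.} {\it Let $X$ be as in Theorem $1.1$, and let
$\alpha_1,\dots,\alpha_n$ be the eigenvalues of $J(X)$. Then
\be\label{matrix}
2\delta(X) \, \geq \, \big(\sqrt{I(X|Z)} - W_2(X,Z)\big)^2 +
\sum_{i=1}^n
\Delta\bigg(\frac{W_2(X,Z)}{\sqrt{I(X|Z)}}\,(\alpha_i - 1)\bigg).
\en
}

\vskip3mm
Since $\Delta$ is convex, \eqref{matrix} contains \eqref{second}. In contrast
with the latter, it does not deteriorate when independent standard normal
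coordinates are appended to $X$.

\vskip3mm
Section 2 recalls the dilation argument for \eqref{first}, and Section 3
gives the proof of \eqref{second}. Theorem 1.2 is derived in Section 4, which
is not needed for Theorem 1.1. The known proof of Wu's bound is placed in
the Appendix.

% -----------------------------  section 2 ---------------------------

\vskip5mm
\section{Dilation of the logarithmic Sobolev inequality}

From now on $X$ is as in Theorem 1.1. By \eqref{LSI}-\eqref{T2},
\be\label{WI}
W_2^2(X,Z) \, \leq \, 2D(X|Z) \, \leq \, I(X|Z) \, < \, \infty,
\en
so that $\E\,|X|^2 < \infty$. Put $\rho = \nabla \log p(X)$. Since
$I(X|Z) = \E\,|\rho + X|^2$, the quantity $I(X) = \E\,|\rho|^2$ is finite as
well. Hence the vector field $x\,p(x)$ and its divergence are integrable.
The integral of the divergence therefore vanishes, that is,
$\E\,\langle \rho,X\rangle = -n$. In particular, $I(X)>0$. With the Shannon
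entropy $h(X) = -\int p\log p\,dx$, we get
$$
I(X|Z) = I(X) + \E\,|X|^2 - 2n, \qquad
2D(X|Z) = -2h(X) + \E\,|X|^2 + n\log(2\pi),
$$
and so
\be\label{deficit}
2\delta(X) = I(X) + 2h(X) - 2n - n\log(2\pi).
\en

\vskip3mm
{\bf Proof of \eqref{first}.} Let $\lambda^2 = I(X)/n$, $\lambda > 0$. The
vector $\lambda X$ also satisfies the hypotheses of the theorem, with
$I(\lambda X) = n$ and $h(\lambda X) = h(X) + n\log\lambda$.
By \eqref{LSI} and \eqref{deficit},
$$
0 \, \leq \, 2\delta(\lambda X) \, = \,
2\delta(X) - I(X) + n + n\log\frac{I(X)}{n} \, = \,
2\delta(X) - n\Delta\Big(\frac{I(X)}{n} - 1\Big).
$$
\qed

% -----------------------------  section 3 ---------------------------

\vskip5mm
\section{Rotation and the sharpened HWI inequality}

Take $Z$ independent of $X$. Fix $0 < s \leq 1$, put $a = \sqrt{s}$,
$b = \sqrt{1-s}$, and define
$$
U = aX - bZ, \qquad V = bX + aZ,
$$
so that $X = aU + bV$ and $Z = aV - bU$. This change of variables is
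orthogonal. Hence $(U,V)$ has the density
\be\label{joint}
p(au+bv)\,\varphi(av-bu) \, = \, f(au+bv)\,\varphi(u)\,\varphi(v).
\en
The distribution $\nu$ of $V$ and the conditional distribution of $U$ given
$V=v$ therefore have, with respect to $\gamma$, the densities
$$
g(v) = \int f(au+bv)\,d\gamma(u) \in (0,\infty), \qquad
f_v(u) = \frac{f(au+bv)}{g(v)}.
$$
Let $U_v$ be a random vector with the smooth density $p_v = f_v\varphi$.
On average, its three information quantities can be computed exactly.

\vskip5mm
{\bf Lemma 3.1.} {\it We have
\begin{eqnarray}
\int D(U_v|Z)\,d\nu(v) & = & D(X|Z) - D(V|Z), \label{avD}\\
\int I(U_v|Z)\,d\nu(v) & = & s\,I(X|Z), \label{avI}\\
\int I(U_v)\,d\nu(v) & = & s\,I(X) + (1-s)\,n. \label{avJ}
\end{eqnarray}
}

{\bf Proof.} By the formula for $f_v$ and the left-hand side of
\eqref{joint}, almost surely
\begin{eqnarray}
\log f_V(U) & = & \log f(X) - \log g(V), \nonumber\\
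\nabla \log f_V(U) & = & a\,\nabla \log f(X), \nonumber\\
\nabla \log p_V(U) & = & a\rho + bZ. \label{score}
\end{eqnarray}
Take the expectation in the first line, and the expected squared norm in the
other two. In the first line all three logarithms are integrable, since their
negative parts are (as $t\log t \geq -1/e$) and $D(X|Z) < \infty$. In the
third line $\E\,\langle \rho,Z\rangle = 0$ by independence.
\qed

\vskip3mm
The distance $W_2$ enters through the following consequence of Jensen's
inequality, whose proof is recalled in the Appendix.

\vskip5mm
{\bf Lemma 3.2} ([Wu], cf. also [B-G-L]). {\it We have}
$$
2D(V|Z) \, \leq \, \frac{1-s}{s}\,W_2^2(X,Z).
$$

\vskip3mm
{\bf Proof of \eqref{second}.} Write $I = I(X|Z)$ and $W = W_2(X,Z)$. If
$W=0$, then $X$ is standard normal and both sides vanish. Otherwise,
\eqref{WI} allows us to take
$$
s = \frac{W}{\sqrt{I}} \in (0,1].
$$
By \eqref{avD}-\eqref{avI} and Lemma 3.2,
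$$
2\delta(X) - \int 2\delta(U_v)\,d\nu(v) \, = \, (1-s)\,I - 2D(V|Z)
\, \geq \, (1-s)\Big(I - \frac{W^2}{s}\Big).
$$
For our value of $s$, this reads
\be\label{key}
2\delta(X) \, \geq \, (\sqrt{I} - W)^2 + \int 2\delta(U_v)\,d\nu(v).
\en
By \eqref{avI}, $I(U_v|Z)$ is finite for $\nu$-almost all $v$, so
\eqref{first} applies to $U_v$. Jensen's inequality and \eqref{avJ} then give
$$
\int 2\delta(U_v)\,d\nu(v) \, \geq \,
n\int \Delta\Big(\frac{I(U_v)}{n} - 1\Big)\,d\nu(v) \, \geq \,
n\Delta\bigg(s\,\Big(\frac{I(X)}{n} - 1\Big)\bigg).
$$
Together with \eqref{key}, this is \eqref{second}, and Theorem 1.1 is proved.
\qed

\vskip5mm
{\bf Remark 3.3.} The last display holds for every $s$. For $s = t/(1+t)$,
it can be rewritten as
$$
h(X+\sqrt{t}\,Z) - h(X) \, \leq \,
\frac{n}{2}\,\log\Big(1 + \frac{t\,I(X)}{n}\Big).
$$
This is the estimate that [B-G-R-S] obtain by integration along the heat
flow. It is also the tangent line form of M. Costa's theorem on the concavity
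of entropy power, cf. [Co].

% -----------------------------  section 4 ---------------------------

\vskip5mm
\section{Proof of Theorem 1.2}

The matrix $J = J(X)$ is positive definite, since otherwise the probability
density $p$ would be constant along some direction. In Section 2, replace
$\lambda X$ with $J^{1/2}X$. We have $I(J^{1/2}X) = n$ and
$2h(J^{1/2}X) = 2h(X) + \log\det J$, so \eqref{LSI} and \eqref{deficit} yield
Dembo's inequality
$$
2\delta(X) \, \geq \, \Psi(J(X)), \qquad {\rm where} \quad
\Psi(J) = {\rm Tr}\,J - n - \log\det J.
$$
The function $\Psi$ is convex on positive definite matrices, and by
\eqref{score},
$$
\int J(U_v)\,d\nu(v) \, = \, s\,J(X) + (1-s)\,{\rm I}_n,
$$
where ${\rm I}_n$ is the identity matrix. Applying Dembo's inequality to
$U_v$ and then Jensen's inequality, we get
$$
\int 2\delta(U_v)\,d\nu(v) \, \geq \,
\Psi\big(s\,J(X) + (1-s)\,{\rm I}_n\big) \, = \,
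\sum_{i=1}^n \Delta\big(s\,(\alpha_i - 1)\big).
$$
It remains to insert this in \eqref{key}. The case $W=0$ is trivial as before.
\qed

% -----------------------------  section 5 ---------------------------

\vskip5mm
\section{Appendix: Relative entropy of the smoothed vector}

{\bf Proof of Lemma 3.2.} Let $q_x$ be the density of $bx + aZ$, and let
$\pi$ be any coupling of the distribution of $X$ with $\gamma$. Since
$a^2+b^2=1$, the densities of $V$ and $Z$ are the mixtures
$$
\int q_x\,d\pi(x,z) \qquad {\rm and} \qquad \int q_z\,d\pi(x,z).
$$
The function $(\xi,\eta) \mapsto \xi\log(\xi/\eta)$ is convex on
$(0,\infty)^2$. Applying Jensen's inequality at each point $v$ and integrating
in $v$, we obtain
$$
D(V|Z) \, \leq \,
\int \bigg[\int q_x(v)\log\frac{q_x(v)}{q_z(v)}\,dv\bigg]\,d\pi(x,z)
\, = \, \frac{b^2}{2a^2}\int |x-z|^2\,d\pi(x,z).
$$
Taking the infimum over $\pi$ gives the claim.
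\qed

\vskip5mm
\end{document}
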